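\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{principle}{Principle}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Suffridge Polynomials and Hubbard Trees]{Suffridge Polynomials and Hubbard Trees\\ by Elementary Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazebnik, Makarov and Mukherjee showed that bi-angled trees with $d-1$ vertices classify both the Suffridge polynomials in $\Sigma_d^*$ and the anti-holomorphic polynomials of degree $d$ with $d-1$ distinct fixed critical points. We give a short proof which uses no quasiconformal maps, no Schwarz reflections, and no form of Thurston's characterization of rational maps. The Suffridge polynomial of a tree is the only zero of an explicit map on a product of triangles. The anti-polynomial is the limit of an iteration whose convergence follows from two inequalities between critical points and critical values. The first argument also classifies the Suffridge polynomials in $S_d^*$.
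\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $q$ be a polynomial of degree $d\geq2$. By a theorem of Khavinson and \'Swi\k{a}tek \cite{KS}, the anti-polynomial $p(z)=\overline{q(z)}$ has at most $3d-2$ fixed points in $\C$. The bound is attained when $p$ has $d-1$ distinct critical points and fixes each of them. Such a map is called a \emph{Crofoot--Sarason anti-polynomial}, or \emph{CS anti-polynomial}. Geyer \cite{Ge} deduced from Thurston's characterization of rational maps \cite{DH2} that these exist in every degree.

Lee and Makarov \cite{LM} reached the same conclusion by way of the class
\[
\Sigma_d^*=\Big\{f(z)=z+\frac{a_1}{z}+\dots+\frac{a_d}{z^d}\ :\ a_d=-\frac1d,\ f\text{ is univalent in }\D^*\Big\},
\]
where $\D^*=\widehat\C\setminus\overline\D$. For $f\in\Sigma_d^*$, the image of the unit circle $\T$ has $d+1$ cusps and at most $d-2$ double points. When it has exactly $d-2$ double points, $f$ is a \emph{Suffridge polynomial}. Building on \cite{Su}, Lee and Makarov obtained such maps from the Krein--Milman theorem.

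Both families were classified by Lazebnik, Makarov and Mukherjee \cite{LMM}. They construct Suffridge polynomials by quasiconformal pinching of Schwarz reflection maps, one double point at a time. They prove uniqueness by a pullback argument, which needs the asymptotics of conformal maps at cusps, a no-wandering-domains theorem, and the fact that the limit set has zero area. For CS anti-polynomials they quote Poirier's realization theorem for Hubbard trees \cite{Po}, which rests on Thurston's theorem.

A second proof for Suffridge polynomials, by David surgery and conformal removability, is due to Lyubich, Merenkov, Mukherjee and Ntalampekos \cite{LMMN}. The classification of CS anti-polynomials has been extended to all critically fixed anti-rational maps in \cite{GH,LLM}, again through Thurston's theorem.

\subsection{Overview and Statement of Main Results}

The aim of this paper is to prove the classification by elementary means.

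The \emph{tiles} of a Suffridge polynomial $f$ are the components of the complement of $\overline{f(\D^*)}$. They turn out to be $d-1$ curvilinear triangles. The bi-angled tree $\mathcal T(f)$ has a vertex for each tile and an edge for each double point. Its angles are defined by giving the three corners of each tile, in counter-clockwise order, the directions $0$, $2\pi/3$, $4\pi/3$. For a CS anti-polynomial $p$, let $\mathcal T(p)$ be its Hubbard tree, with angles measured in B\"ottcher coordinates. The main theorem of \cite{LMM} is the following.

\begin{thmx}\label{thmA}
Let $d\geq2$. The maps $f\mapsto\mathcal T(f)$ and $p\mapsto\mathcal T(p)$ induce bijections between the following three sets:
\begin{enumerate}
\item Suffridge polynomials in $\Sigma_d^*$, up to conjugation by the rotation group $\Z_{d+1}$;
\item bi-angled trees with $d-1$ vertices, up to isomorphism;
\item CS anti-polynomials of degree $d$, up to affine conjugacy.
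\end{enumerate}
\end{thmx}

Our argument also gives the companion theorem of \cite{LMM} for the class
\[
S_d^*=\Big\{f(z)=z+a_2z^2+\dots+a_dz^d\ :\ a_d=\frac1d,\ f\text{ is univalent in }\D\Big\}.
\]
Here the tiles are the components of the complement of $\overline{f(\D)}$, and $\mathcal T(f)$ is the plane tree of the bounded tiles, rooted at the one which touches the unbounded tile.

\begin{thmx}\label{thmB}
Let $d\geq2$. The map $f\mapsto\mathcal T(f)$ induces a bijection from the set of $f\in S_d^*$ with $d-2$ double points, up to conjugation by $\Z_{d-1}$, onto the set of rooted binary trees with $d-2$ vertices.
\end{thmx}

Section~\ref{sec:prelim} describes the geometry of $f(\T)$. The bijection between (1) and (2) is proved in Section~\ref{sec:suff}, the one between (3) and (2) in Section~\ref{sec:cs}, and Theorem~\ref{thmB} in Section~\ref{sec:S}. No result of the papers mentioned above is used. We rely on classical function theory and plane topology, on the Brouwer degree, and on the textbook facts about hyperbolic polynomials stated in Subsection~\ref{ss:rays}. A reader willing to quote Poirier's theorem, as is done in \cite{LMM}, may skip Subsections~\ref{ss:values}--\ref{ss:proof}.

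\subsection{Discussion of Proof Methods}

For $f\in\Sigma_d^*$ the tangent line of $f(\T)$ turns at constant speed. For a Suffridge polynomial, the three sides of each tile turn through angles with sum $\pi$. Together with the tree, these angles determine the critical points of $f$, and hence $f$. We take the angles as unknowns. They range over a product of $d-1$ triangles, and they must satisfy $d-1$ complex equations, which say that the boundary of each tile closes up. One inequality for winding numbers (Principle~\ref{pr:wind}) shows both that every solution is univalent and that the Jacobian of the system never vanishes. The system has degree $\pm1$, so it has exactly one solution.

This argument appears to be new, but its ingredients have precedents. The use of constant turning goes back to Suffridge \cite{Su}. Propositions~\ref{prop:tiles} and~\ref{prop:tilesS} are essentially in \cite[\S2]{LM}, and the hypothesis on chords in Principle~\ref{pr:wind} is condition (R2) of \cite[\S3.1]{LM}. Computing a winding number by counting tangent lines is standard for hedgehogs \cite{MM}. Angles of triangles serve as coordinates in Rivin's work \cite{Ri}. Barrow \cite{Ba} proved uniqueness of Gaussian quadrature formulas from a degree and the sign of a Jacobian.

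For CS anti-polynomials we run Thurston's iteration on embedded trees and prove directly that it converges. If two critical points are at distance $\delta$, their critical values are at distance $O(\delta^3)$. Pulling back therefore pushes close points apart, and it maps a bounded domain of configurations compactly into itself. Cauchy's estimate then gives contraction, by the dilation trick of Earle and Hamilton \cite{EH}. The critical value map, its properness and the cubic vanishing appear in \cite[\S3]{BEKP}. Compact subsets of moduli space invariant under pullback are used in \cite[\S7]{KPS} and \cite{Sm}. The tree of fixed rays and the model map of Lemma~\ref{lem:lift} are those of \cite{GH,LLM}. The observation that three invariant arcs cannot meet at a repelling fixed point comes from \cite[Proposition~6.1]{LMM}.

\section{Preliminaries}\label{sec:prelim}

In Subsection~\ref{ss:trees} we replace bi-angled trees by labelled trees, which have no symmetries. Subsection~\ref{ss:principles} contains two facts about curves whose tangent line turns at constant speed. In Subsection~\ref{ss:sigma} we attach a labelled tree to each Suffridge polynomial.

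\medskip
\noindent\textbf{Notation.} We put $\omega=e^{2\pi i/(d+1)}$, and write $\wind(g,w)$ for the winding number of a closed curve $g$ about $w$. The circle $\T$ is identified with $\R/2\pi\Z$. A family of $N-1$ pairwise disjoint closed chords cuts the disc into $N$ pieces. The part of $\T$ which borders one piece is called a \emph{region}; it is a finite union of arcs.

\subsection{Bi-angled Trees}\label{ss:trees}

A \emph{bi-angled tree} is a tree with vertices of degree at most $3$, together with an angle $\angle(e,e')\in\{0,2\pi/3,4\pi/3\}$ for each ordered pair of edges at a vertex. The angles are additive modulo $2\pi$ and vanish only for $e=e'$. Isomorphisms are required to preserve angles.

\begin{definition}
A \emph{labelled tree} is a tree in the closed disc with $d-1$ trivalent \emph{vertices} and $d+1$ endpoints, called \emph{tips}. It meets the boundary circle exactly in its tips, which are numbered $1,\dots,d+1$ counter-clockwise. The edges ending at tips are \emph{legs}, and the other $d-2$ edges are \emph{inner}. Two labelled trees are identified if some tree isomorphism between them preserves the numbering.
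\end{definition}

The numbering determines the cyclic order of the edges at each vertex. If we let consecutive edges meet at angle $2\pi/3$ and delete the legs, we get a bi-angled tree. Conversely, a bi-angled tree is made trivalent by putting a leg in each vacant direction, and it only remains to choose the first tip. Thus
\begin{equation}\label{eq:trees}
\{\text{bi-angled trees with $d-1$ vertices}\}/\!\sim\ \ =\ \{\text{labelled trees}\}/\Z_{d+1},
\end{equation}
where $\Z_{d+1}$ acts by shifting the numbering.

\subsection{Curves of Constant Conformal Curvature}\label{ss:principles}

\begin{principle}[Half-plane principle]\label{pr:half}
Let $\mu:[0,\pi]\to\R$ be integrable and non-zero almost everywhere, with at most one change of sign. Then $\int_0^\pi\mu(\theta)e^{-i\theta}\,d\theta\neq0$.
\end{principle}

\begin{proof}
For a suitable $\theta_0\in[0,\pi]$, the function $\mu(\theta)\sin(\theta-\theta_0)$ has constant sign. Its integral is therefore non-zero, and it is a linear combination of the real and imaginary parts of the given integral.
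\end{proof}

\begin{principle}[Winding principle]\label{pr:wind}
Let $2m$ be a positive integer, and let $g:\R/2\pi\Z\to\C$ be a smooth map with $g'(t)\in ie^{-imt}\R$ for all $t$. Suppose that disjoint chords cut $\T$ into $N$ regions, each of length an odd multiple of $\pi/m$, and that
\[
g(t)-g(s)\in ie^{-ims}\R\qquad\text{for each chord }\{s,t\}.
\]
Then $\wind(g,w)\geq N/2-m$ for every $w$ not on the curve.
\end{principle}

\begin{proof}
Put $\zeta(t)=e^{imt}(g(t)-w)$. Whenever $\zeta(t)\in i\R$, the quotient $g'(t)/(g(t)-w)$ is real, so $(\arg\zeta)'(t)=m>0$. Thus $\zeta$ always crosses the imaginary axis transversally and counter-clockwise. Let $Z$ be the number of crossings in a period. Since $\zeta(t+2\pi)=\pm\zeta(t)$, the argument of $\zeta$ increases by $\pi Z$ over a period, whence
\[
\wind(g,w)=Z/2-m.
\]

A crossing occurs exactly when the orthogonal projection of $g(t)-w$ to the line $e^{-imt}\R$ vanishes. A chord cuts off a union of regions, so the line is the same at its two ends. By hypothesis, so is the projection. Let $t$ run once around a region, jumping across the chords. The line and the projection then move continuously and return to their initial positions, while the line turns through an odd multiple of $\pi$. Hence the projection vanishes somewhere on the way. If this happens at a chord, it happens at both ends of the chord, and we assign one end to each of the two adjacent regions. So $Z\geq N$.
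\end{proof}

\subsection{The Space $\Sigma_d^*$}\label{ss:sigma}

\begin{lem}\label{lem:local}
Let $f$ be a rational map which is finite on $\T$ and univalent in $\D^*$ or in $\D$. Then its critical points on $\T$ are simple. A point with several preimages on $\T$ has exactly two, and the velocities of $t\mapsto f(e^{it})$ there are non-zero and point in opposite directions. The chords joining such pairs of preimages are disjoint.
\end{lem}

\begin{proof}
If $f$ has local degree $k$ at $\xi\in\T$, then a one-sided neighborhood of $\xi$ covers a small sector at $f(\xi)$ of opening as close to $k\pi$ as we like. By univalence, such sectors overlap neither themselves nor each other. So the local degrees at the preimages of a point add up to at most $2$. If there are two preimages, the sectors approximate complementary half-planes, and the velocities are opposite.

Join these two preimages to $\infty$ (or to $0$) by radial segments. The image of the segments is a Jordan curve. It meets $f(\T)$ only at the double point, and it separates the images of the two sectors between the segments. Hence no other chord crosses this one.
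\end{proof}

Let $f\in\Sigma_d^*$, and put $m=(d-1)/2$ until the end of Section~\ref{sec:suff}. The polynomial $P(z)=z^{d+1}f'(z)$ is monic, satisfies $P(0)=1$, and has no zeros in $|z|>1$. So its zeros lie on $\T$, and they are simple. They can be written as $e^{i\tau_j}$ in exactly one way with
\begin{equation}\label{eq:norm}
\tau_1<\dots<\tau_{d+1}<\tau_1+2\pi,\qquad \tau_1+\dots+\tau_{d+1}=(d+1)\pi.
\end{equation}
Indeed, $P(0)=1$ gives the last equality modulo $2\pi$, and starting the list at the next zero adds $2\pi$ to the sum. We call the $\tau_j$ the \emph{cusps}. From $P(z)=\prod_j(z-e^{i\tau_j})$ and the value of the sum, the velocity of $t\mapsto f(e^{it})$ is
\begin{equation}\label{eq:vel}
V(t)=ie^{-idt}P(e^{it})=ie^{-imt}\rho(t),\qquad \rho(t)=\prod_j2\sin\frac{\tau_j-t}{2}.
\end{equation}
Thus the unit tangent turns clockwise at speed $m$ and is reversed at each cusp.

We will use the argument principle in the following form. If $h$ is a polynomial in $1/z$ and $w$ is not on the curve in question, then, counting with multiplicity,
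\begin{equation}\label{eq:arg}
\wind(h|_\T,w)=-\#\big(h^{-1}(w)\cap\D^*\big),\qquad
\wind(f|_\T,w)=1-\#\big(f^{-1}(w)\cap\D^*\big),
\end{equation}
where $f(z)=z+h(z)$.

\begin{prop}\label{prop:tiles}
For $f\in\Sigma_d^*$, the curve $f(\T)$ has at most $d-2$ double points. If it has $d-2$, then each region cut out by their chords has length $\pi/m$ and is divided by the cusps and chords into exactly three arcs. The images of the regions are then the positively oriented boundaries of the tiles.
\end{prop}

\begin{proof}
Take any $N-1$ double points. By Lemma~\ref{lem:local} and \eqref{eq:vel}, each of their chords $\{s,t\}$ satisfies $m(t-s)\in\pi\Z$. So the lengths of the $N$ regions are positive multiples of $\pi/m$. They add up to $2\pi=(d-1)\pi/m$. Hence $N\leq d-1$, and in case of equality every length is $\pi/m$.

Assume equality. The cusps and the ends of the chords cut $\T$ into $(d+1)+2(d-2)=3(d-1)$ arcs. The image of a region is a closed curve. Its unit tangent turns through a total angle $\pi$ along the arcs, and is reversed on passing from one arc to the next. With at most two arcs, Principle~\ref{pr:half} would show that the integral of the velocity is non-zero. So each region has at least three arcs, and therefore exactly three.

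These closed curves are simple, since all double points have been used. The domain $f(\D^*)$ lies outside each of them and on its right, so they are positively oriented. Their winding numbers add up to that of $f|_\T$. By \eqref{eq:arg}, their interiors are disjoint and are exactly the tiles.
\end{proof}

\begin{definition}
The labelled tree $T(f)$ of a Suffridge polynomial $f\in\Sigma_d^*$ has a vertex in each piece of the disc cut out by the chords, an inner edge across each chord, and a leg to each point $e^{i\tau_j}$, which is its $j$-th tip.
\end{definition}

By Proposition~\ref{prop:tiles}, deleting the legs of $T(f)$ gives $\mathcal T(f)$. Replacing $f(z)$ by $\omega f(z/\omega)$ rotates the cusps and chords by $2\pi/(d+1)$. This adds $2\pi$ to the sum in \eqref{eq:norm}, so it shifts the numbering of $T(f)$ by one.

\section{Suffridge Polynomials from Bi-angled Trees}\label{sec:suff}

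In this section we prove existence and uniqueness together.

\begin{thm}\label{thm:suff}
For every labelled tree $T$ there is exactly one Suffridge polynomial $f\in\Sigma_d^*$ with $T(f)=T$.
\end{thm}

\begin{rem}
Dividing by $\Z_{d+1}$ and using \eqref{eq:trees}, we obtain the bijection between (1) and (2) in Theorem~\ref{thmA}.
\end{rem}

\subsection{The Closing Map}\label{ss:closing}

Walk once counter-clockwise around $T$, starting at tip $1$. The walk passes each tip once and each inner edge twice. Between two consecutive passages it turns a \emph{corner} at a vertex, and every vertex has three corners. Let $A$ be the set of assignments $\alpha=(\alpha_\kappa)$ of non-negative numbers to the corners $\kappa$, with sum $\pi$ at each vertex. It is a product of $d-1$ closed triangles.

Given $\alpha\in A$, lay intervals of lengths $\alpha_\kappa/m$ end to end on $\R$, in the order of the walk. Their total length is $2\pi$. Tip $j$ corresponds to a division point $\tau_j$, and an inner edge $e$ to two division points $s_e<t_e$. Translate the layout so that $\sum\tau_j=(d+1)\pi$. The division points are then affine functions of $\alpha$. Put $P(z)=\prod_j(z-e^{i\tau_j})$, so that $P(0)=1$, and define $V$ and $\rho$ by \eqref{eq:vel}. Let $J_v$ be the union of the three intervals belonging to the vertex $v$.

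\begin{definition}
The \emph{closing map} of $T$ is the smooth map
\[
F=(F_v):A\to\C^{d-1},\qquad F_v(\alpha)=\int_{J_v}V(t)\,dt.
\]
\end{definition}

Its domain and target both have real dimension $2(d-1)$. Summing over all vertices gives
\begin{equation}\label{eq:total}
\sum_vF_v=\int_\T z^{-d-1}P(z)\,dz.
\end{equation}
Let $B_e$ be the branch of $T$ beyond the inner edge $e$, as seen from tip $1$. If $B_e$ has $k$ vertices, then it has $k+1$ tips, and
\begin{equation}\label{eq:branch}
t_e-s_e=\frac{k\pi}{m},\qquad\sum_{v\in B_e}F_v=\int_{s_e}^{t_e}V(t)\,dt.
\end{equation}

On the intervals between tips $j$ and $j+1$ put $\nu(t)=(-1)^jie^{-imt}$, so that $V=|\rho|\,\nu$. Going around a leg multiplies $\nu$ by $-1$. Going around $B_e$ multiplies it by $(-1)^{k+1}e^{-ik\pi}$, which is also $-1$. Now glue the three intervals of $J_v$ end to end and rescale by $m$. This identifies $J_v$ with $[0,\pi]$, divided at two points $a\leq b$, and in the new variable $\theta$ we have
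\begin{equation}\label{eq:nu}
\nu=\nu_v\,\epsilon(\theta)e^{-i\theta},\qquad \epsilon=1,\,-1,\,1\ \text{ on }\ (0,a),\ (a,b),\ (b,\pi).
\end{equation}
Here $\nu_v$ is a unimodular number which depends smoothly on $\alpha$, and $(a,b)$ are affine coordinates on the triangle of $v$.

For $\alpha$ in the interior of $A$, the chords $\{s_e,t_e\}$ are disjoint, and their regions are the sets $J_v$, each of length $\pi/m$. With $N=d-1$, the bound in Principle~\ref{pr:wind} reads $\wind\geq0$.

\begin{prop}\label{prop:zeros}
The Suffridge polynomials with $T(f)=T$ are in bijection with the zeros of $F$ in the interior of $A$.
\end{prop}

\begin{proof}
If $T(f)=T$, the arcs in Proposition~\ref{prop:tiles} correspond to the corners of $T$. Their lengths, multiplied by $m$, form an interior point $\alpha$ of $A$. By \eqref{eq:norm}, the layout of $\alpha$ reproduces the cusps and chords of $f$. So $\alpha$ determines $f$, and $F(\alpha)=0$ because the image of each region is a closed curve.

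Conversely, let $\alpha$ be an interior zero. By \eqref{eq:total}, $z^{-d-1}P(z)$ has no residue, so it has a primitive
\[
f(z)=z+\frac{a_1}{z}+\dots-\frac1{dz^d}.
\]
By \eqref{eq:branch}, $f(e^{is_e})=f(e^{it_e})$ for every $e$. Principle~\ref{pr:wind} and \eqref{eq:arg} now show that every $w\notin f(\T)$ has at most one preimage in $\D^*$. Since $f$ is open and $f(\T)$ is nowhere dense, $f$ is univalent in $\D^*$. By Lemma~\ref{lem:local} and Proposition~\ref{prop:tiles}, the $d-2$ chords give distinct double points, and there are no others. Thus $f$ is a Suffridge polynomial with tree $T$ and angles $\alpha$.
\end{proof}

\subsection{The Degree and the Jacobian}

\begin{prop}\label{prop:degree}
The map $F$ has no zeros on $\partial A$, and its Brouwer degree over $0$ is $\pm1$.
\end{prop}

\begin{proof}
Let $G_v(\alpha)=\int_{J_v}\nu\,dt$. For $0\leq\lambda\leq1$ we have
\[
(1-\lambda)F_v+\lambda G_v=\int_{J_v}\big((1-\lambda)|\rho|+\lambda\big)\,\nu\,dt.
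\]
If $\alpha\in\partial A$, some vertex $v$ has a zero angle. For this $v$, the function $\epsilon$ in \eqref{eq:nu} changes sign at most once, so the integral is non-zero by Principle~\ref{pr:half}. Hence $F$ has no zeros on $\partial A$, and $F$ and $G$ have the same degree. By \eqref{eq:nu},
\[
G_v=-\frac{2i\nu_v}{m}\big(1-e^{-ia}+e^{-ib}\big).
\]
On the triangle $0\leq a\leq b\leq\pi$, the last factor vanishes only at $(a,b)=(\pi/3,2\pi/3)$. Its partial derivatives $ie^{-ia}$ and $-ie^{-ib}$ are independent over $\R$ there. So $G$ has a single zero, which is non-degenerate.
\end{proof}

\begin{prop}\label{prop:jac}
The derivative of $F$ is invertible at every interior point of $A$.
\end{prop}

\begin{proof}
Let a dot denote the derivative along a tangent vector $\dot\alpha$, and suppose that $\dot F=0$. The polynomial $\dot P$ has degree at most $d$, and by \eqref{eq:total} it has no term in $z^d$. Hence $z^{-d-1}\dot P(z)$ has a primitive $h$ which is a polynomial in $1/z$. The curve $g(t)=h(e^{it})$ has velocity $\dot V=ie^{-imt}\dot\rho$. Differentiating \eqref{eq:branch} gives $\dot t_e=\dot s_e$ and
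\begin{equation}\label{eq:var}
g(t_e)-g(s_e)=\dot s_e\big(V(s_e)-V(t_e)\big).
\end{equation}
The right-hand side lies in $ie^{-ims_e}\R$, so $\wind(g,w)\geq0$ by Principle~\ref{pr:wind}. By \eqref{eq:arg}, $h(\D^*)$ is contained in the curve $h(\T)$. Therefore $h$ is constant and $\dot P=0$.

The zeros of $P$ are simple, so all $\dot\tau_j$ vanish. The vectors $V(s_e)$ and $V(t_e)$ are non-zero and point in opposite directions, so \eqref{eq:var} gives $\dot s_e=0$. Thus no division point moves, and $\dot\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
The interior of $A$ is connected, so the Jacobian of $F$ has constant sign there by Proposition~\ref{prop:jac}. The number of zeros of $F$ is therefore the absolute value of its degree, which is $1$ by Proposition~\ref{prop:degree}. Now apply Proposition~\ref{prop:zeros}.
\end{proof}

\section{Crofoot--Sarason Polynomials}\label{sec:cs}

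Call $p=\overline q$ \emph{normalized} if $q(z)=z^d+O(z^{d-2})$. Every anti-polynomial of degree $d$ is affinely conjugate to a normalized one, and the affine conjugacies between normalized ones are the rotations $z\mapsto\omega^jz$. In Subsection~\ref{ss:rays} we attach a labelled tree $T(p)$ to each normalized CS anti-polynomial. Deleting its legs gives $\mathcal T(p)$, and conjugating $p$ by $\omega$ shifts its numbering by one. In view of \eqref{eq:trees}, the following theorem therefore completes the proof of Theorem~\ref{thmA}.

\begin{thm}\label{thm:cs}
For every labelled tree $T$ there is exactly one normalized CS anti-polynomial $p$ with $T(p)=T$.
\end{thm}

\subsection{The Tree of Fixed Rays}\label{ss:rays}

Let $p$ be a normalized CS anti-polynomial. Denote its critical points by $c_v$, their Fatou components by $U_v$, and the basin of infinity by $U_\infty$. The second iterate of $p$ is a hyperbolic polynomial with connected Julia set, and we use the following standard consequences; see \cite[\S\S9, 19]{Mi} and \cite[Expos\'es II, III]{DH1}.
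\begin{itemize}
\item[(H1)] The Julia set is nowhere dense, and the fixed points on it are repelling. Outside it, the iterates of $p$ converge locally uniformly to $\infty$ or to one of the $c_v$.
\item[(H2)] There are conformal maps $\Phi_v:\D\to U_v$ and $\Phi_\infty:\D^*\to U_\infty$ which conjugate $\bar z^2$ and $\bar z^d$, respectively, to $p$, with $\Phi_\infty(z)/z\to1$ at $\infty$. They extend continuously to $\T$, and each $\Phi_v$ extends to a homeomorphism $\overline\D\to\overline{U_v}$.
\end{itemize}
The images of radii under these maps are called \emph{rays}. There are three fixed rays in each $U_v$, and they land at the three fixed points on $\partial U_v$. There are $d+1$ fixed rays in $U_\infty$, in the directions $\omega^j$.

Let $\B$ be the closed disc obtained by adding to $\C$ a circle of points $\infty e^{i\theta}$. Every normalized anti-polynomial extends continuously to $\B$ by $\infty e^{i\theta}\mapsto\infty e^{-id\theta}$. Let $\Gamma_p\subset\B$ be the union of the closures of the fixed rays.

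\begin{prop}\label{prop:rays}
The set $\Gamma_p$ is a labelled tree with vertices $c_v$ and with $j$-th tip $\infty\omega^j$.
\end{prop}

\begin{proof}
The fixed points of $p$ are the zeros of $q(z)-\bar z$. This map has topological degree $d$, and its Jacobian $|q'|^2-1$ is negative at the $d-1$ critical points and positive at the other fixed points. So there are $2d-1$ repelling fixed points. Three fixed rays cannot land at one of them, for $p$ would preserve their cyclic order while reversing orientation. There are $3(d-1)+(d+1)=2(2d-1)$ fixed rays, so exactly two land at each repelling fixed point.

Thus $\Gamma_p$ is a graph with $d-1$ trivalent vertices and $d+1$ endpoints. A cycle in it would be a Jordan curve in $\C$ which $p$ maps onto itself with degree $+1$. The argument principle forbids this for an anti-holomorphic map. A forest with $d-1$ trivalent vertices and $k$ components has $d-1+2k$ endpoints, so $k=1$.
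\end{proof}

We denote this labelled tree by $T(p)$. Its inner edges join the critical points along rays of the $U_v$, so they form the Hubbard tree of $p$. Consecutive fixed rays in $U_v$ make the angle $2\pi/3$ in the coordinate $\Phi_v$. Hence deleting the legs gives $\mathcal T(p)$, as claimed.

For $d=2$ there is only one labelled tree, and $\bar z^2$ is the only normalized CS anti-polynomial. For the rest of the section we assume $d\geq3$ and fix a labelled tree $T$.

\subsection{Critical Points and Critical Values}\label{ss:values}

Index the coordinates of $\C^{d-1}$ by the vertices of $T$, and let $|\cdot|$ be the maximum norm. Let $X\subset\C^{d-1}$ be the set of points with distinct coordinates. A normalized anti-polynomial $p=\overline q$ with marked critical points is given by a pair $(c,b)$, where $\sum c_v=0$ and
\[
q(z)=b+d\int_0^z\prod_v(\zeta-c_v)\,d\zeta.
\]
Let $x=(p(c_v))_v$ be its vector of critical values.

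\begin{lem}\label{lem:cover}
There is a constant $C=C(d)$ such that
\begin{equation}\label{eq:ineq}
\max(|c|^d,|b|)\leq C|x|,\qquad |x_v-x_w|\leq d\,(2|c|)^{d-3}|c_v-c_w|^3.
\end{equation}
Over $X$, the map $(c,b)\mapsto x$ is an anti-holomorphic covering.
\end{lem}

\begin{proof}
If $q$ has $k$ distinct zeros, then $d-k$ of its critical points, counted with multiplicity, are zeros of $q$. So $x=0$ forces $k=1$, that is, $q=z^d$. Hence $|x|$ has a positive minimum on the compact set $\max(|c|^d,|b|)=1$. The first inequality follows, because replacing $(c,b)$ by $(\lambda c,\lambda^db)$ with $\lambda>0$ multiplies $x$ by $\lambda^d$. The second follows by integrating $q'$ along the segment $[c_v,c_w]$.

By the first inequality the map is proper. Let $x\in X$, so that the $c_v$ are distinct. An infinitesimal variation $\dot q$ has degree at most $d-2$, and it changes $q(c_v)$ by $\dot q(c_v)$. If these $d-1$ numbers vanish, then $\dot q=0$, and so $\dot c=0$ and $\dot b=0$. Thus over $X$ the map is a proper local diffeomorphism.
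\end{proof}

For $x\in X$ we call $c\in X$ a \emph{pullback} of $x$. By the lemma, pullback has anti-holomorphic local branches, which can be continued along every path in $X$.

\begin{lem}\label{lem:contract}
Let $K\subset X$ be compact. All iterated pullbacks of points of $K$ lie in one compact subset of $X$. There are $M>0$ and $\lambda<1$ such that every branch $\sigma_n$ of the $n$-fold pullback satisfies
\[
\|D\sigma_n(x)\|\leq M\lambda^n\qquad(x\in K).
\]
In particular, the diameters of the $n$-fold pullbacks of a given path in $X$ decay exponentially.
\end{lem}

\begin{proof}
Let $Y(R,r)=\{x:\ |x|<R,\ |x_v-x_w|>r\text{ for }v\neq w\}$. By \eqref{eq:ineq}, if $R$ is large and then $r$ is small, every pullback of a point of $Y=Y(R,r)$ lies in $Y'=Y(R/2,2r)$. We may also assume $K\subset Y'$. This proves the first claim.

Choose $\varepsilon>0$ so that $y+\varepsilon(y-y')\in Y$ for all $y,y'\in Y'$. If $h:\D\to Y'$ is holomorphic or anti-holomorphic, then $h+\varepsilon(h-h(0))$ maps $\D$ into $Y$. Any branch of the pullback at $h(0)$ continues along this dilated disc and gives a new holomorphic or anti-holomorphic map $\D\to Y'$.

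Start with $h(z)=x+\delta z\xi$, where $x\in K$, $|\xi|=1$, and $\delta$ is the distance from $K$ to $\partial Y'$. Repeat the construction $n$ times, using the branches that make up $\sigma_n$. We obtain a map $\D\to Y'$ whose derivative at $0$ along the real axis is $(1+\varepsilon)^n\delta\,D\sigma_n(x)\xi$. By Cauchy's estimate, this vector has norm at most $R$. So we may take $M=R/\delta$ and $\lambda=1/(1+\varepsilon)$.

For the last claim, cut the path into finitely many pieces, each lying in a closed ball in $X$. All branches are single-valued on these balls, and the estimate applies to their union.
\end{proof}

\subsection{Pulling Back Trees}\label{ss:drawings}

A \emph{drawing} of $T$ is an embedding $\phi:T\to\B$ which sends tip $j$ to $\infty\omega^j$ and all other points into $\C$. Its \emph{position} is the point $x(\phi)=(\phi(v))_v\in X$. A drawing cuts $\B$ into closed Jordan discs $D_1,\dots,D_{d+1}$, where $D_j$ lies between tips $j$ and $j+1$. The closure $E_j$ of $\B\setminus D_j$ is also a closed Jordan disc. Note that $\theta\mapsto-d\theta$ maps the arc $D_j\cap\partial\B$ homeomorphically onto $E_j\cap\partial\B$ and fixes its ends.

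An \emph{isotopy} is a continuous family of drawings; the vertices are allowed to move. Any two drawings are isotopic. Indeed, by the Schoenflies theorem applied to each $D_j$, they differ by a homeomorphism of $\B$ which is the identity on $\partial\B$, and Alexander's trick joins this homeomorphism to the identity.

\begin{lem}\label{lem:lift}
For each drawing $\phi$ there is exactly one pair consisting of a normalized anti-polynomial $p_\phi$ and a drawing $\Lambda\phi$ such that
\[
p_\phi\circ\Lambda\phi=\phi.
\]
The critical points of $p_\phi$ are the vertices of $\Lambda\phi$. If $\phi_t$ is an isotopy, then so is $\Lambda\phi_t$, and $p_{\phi_t}$ is continuous in $t$. In particular, the path $x(\Lambda\phi_t)$ is a pullback of the path $x(\phi_t)$.
\end{lem}

\begin{proof}
\emph{Existence.} Let $g$ be the identity on $\phi(T)$ and $\theta\mapsto-d\theta$ on $\partial\B$. Extend it over each $D_j$ as a homeomorphism onto $E_j$. The map $g$ exchanges the two sides of every edge. It is an orientation-reversing branched covering of degree $d$, branched exactly at the vertices. By Riemann's existence theorem, $g=p\circ\chi$ on $\C$, where $\chi$ is an orientation-preserving homeomorphism of $\C$ and $p$ is a normalized anti-polynomial. Since $g$ and $p$ agree on $\partial\B$, the map $\chi$ extends to $\partial\B$ as rotation by a $d$-th root of unity. Absorbing this rotation into $p$, we make $\chi$ the identity on $\partial\B$. Then $(p,\chi\circ\phi)$ is a pair as required, and the critical points are as stated.

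\emph{Uniqueness.} Let $(p_1,\phi_1)$ and $(p_2,\phi_2)$ be two pairs. Each $p_i$ maps the boundary of the $j$-th disc of $\phi_i$ homeomorphically onto $\partial E_j$. By the argument principle, it maps the disc homeomorphically onto $E_j$. The resulting maps $p_2^{-1}\circ p_1$ between the discs agree with $\phi_2\circ\phi_1^{-1}$ on the tree. So they fit together to a homeomorphism $\chi$ of $\B$ which fixes $\partial\B$ pointwise and satisfies $p_1=p_2\circ\chi$. This equation makes $\chi$ holomorphic in $\C$, so $\chi(z)=az+b$ with $a>0$. Both $p_i$ are normalized, so $\chi$ is the identity.

\emph{Isotopies.} By Lemma~\ref{lem:cover}, $p_{\phi_0}$ extends to a continuous family $p_t$ with critical values $x(\phi_t)$. For a vertex $v$, let $\phi_t'(v)$ be the corresponding critical point of $p_t$. For any other $y\in T$, the point $\phi_t(y)$ is never a critical value of $p_t$, so $\Lambda\phi_0(y)$ continues uniquely to a solution $\phi_t'(y)$ of $p_t(z)=\phi_t(y)$. Near a critical point, $p_t$ has the form $\bar z^2$ in coordinates which depend continuously on $t$. Hence $\phi_t'(y)$ is continuous in $(t,y)$ also at the vertices. The relation $p_t\circ\phi_t'=\phi_t$ shows that $\phi'_t$ is injective. So it is a drawing, and $\phi_t'=\Lambda\phi_t$ by uniqueness.
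\end{proof}

The next lemma will identify the tree of the limit of the iteration.

\begin{lem}\label{lem:identify}
Let $p$ be a normalized CS anti-polynomial with critical points $c_v$. Suppose that $\psi_0,\psi_1,\dots$ are drawings of $T$ with $\psi_k(v)=c_v$ and $p\circ\psi_{k+1}=\psi_k$ for all $k$ and $v$. Then $T(p)=T$.
\end{lem}

\begin{proof}
Let $I$ be a compact arc in the interior of an edge of $T$. We claim that the diameter of $\psi_k(I)$ tends to $0$. Cover $\psi_0(I)$ by finitely many discs which avoid the $c_v$. On each disc, the inverse branches of the iterates of $p$ are defined and uniformly bounded. By (H1), their limit functions take values in the Julia set and are therefore constant. The claim follows.

Let $e$ be an inner edge from $v$ to $w$. Choose $I\subset e$ so that $\psi_0$ maps the two components of $e\setminus I$ into $U_v$ and $U_w$. Their images under $\psi_k$ are connected subsets of the Fatou set containing $c_v$ and $c_w$, so they also lie in $U_v$ and $U_w$. By the claim, $\overline{U_v}$ meets $\overline{U_w}$. There is only one common point. Otherwise some Jordan curve in $\overline{U_v}\cup\overline{U_w}$ would pass through both components, and its interior, which lies in the Fatou set by the maximum principle, would join them. The common point is therefore fixed, and so $\Gamma_p$ has an edge from $c_v$ to $c_w$.

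Now let $e$ be the leg from $v$ to tip $j$. Choose $I$ in the same way, with $U_\infty$ in place of $U_w$. On the part of $e$ between $I$ and the tip, write $\psi_k=\Phi_\infty(\omega^j\exp L_k)$, where $L_k$ is continuous and $\im L_k\to0$ at the tip. Then $L_k=d\,\overline{L_{k+1}}$, so $\psi_k\to\Phi_\infty(\omega^j)$ pointwise on this part. By the claim, applied to a slightly longer arc, the fixed point $\Phi_\infty(\omega^j)$ lies on $\partial U_v$. So $\Gamma_p$ has a leg from $c_v$ to $\infty\omega^j$.

Thus every edge of $T$ is an edge of $T(p)$. The two trees have the same number of edges, so they coincide.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cs}}\label{ss:proof}

\emph{Uniqueness.} Suppose that $T(p)=T(\tilde p)=T$, and let $\phi$ and $\tilde\phi$ be drawings with images $\Gamma_p$ and $\Gamma_{\tilde p}$. The map $p$ sends each edge of $\Gamma_p$ homeomorphically onto itself and fixes its ends. By Lemma~\ref{lem:lift}, $\Lambda^n\phi=(p|_{\Gamma_p})^{-n}\circ\phi$, so $x(\Lambda^n\phi)=x(\phi)$ for all $n$. The same holds for $\tilde\phi$.

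Join $\phi$ to $\tilde\phi$ by an isotopy $\phi_t$. For every $n$, the path $x(\Lambda^n\phi_t)$ runs from $x(\phi)$ to $x(\tilde\phi)$. Its diameter tends to $0$ by Lemma~\ref{lem:contract}. So $p$ and $\tilde p$ have the same critical points, and therefore differ by a constant. Both fix these points, so $p=\tilde p$.

\emph{Existence.} Take a drawing $\phi_0$ and an isotopy $(\phi_t)_{0\leq t\leq1}$ from $\phi_0$ to $\Lambda\phi_0$. Extend it to all $t\geq0$ by $\phi_{t+1}=\Lambda\phi_t$. By Lemma~\ref{lem:contract}, $x(\phi_t)$ converges to a point $x_*\in X$. The anti-polynomial $p_{\phi_n}$ has critical points $x(\phi_{n+1})$ and critical values $x(\phi_n)$. So these maps converge to a normalized CS anti-polynomial $p$ with critical points $x_*$.

Let $\sigma$ be the branch of the pullback near $x_*$ given by the sheet through $p$ of the covering in Lemma~\ref{lem:cover}. It fixes $x_*$, and this fixed point is attracting by Lemma~\ref{lem:contract}. Choose a small connected open neighborhood $W$ of $x_*$ with $\sigma(W)\subset W$. Fix $n$ so large that $p_{\phi_k}$ lies on this sheet over $W$ for all $k\geq n$.

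Drag the vertices of $\phi_n$ along a path in $W$ to $x_*$. This gives an isotopy from $\phi_n$ to a drawing $\psi$ with $x(\psi)=x_*$. The image of this isotopy under $\Lambda^k$ starts at $\phi_{n+k}$. By induction on $k$ and uniqueness of path lifting, its positions form the image of the chosen path under $\sigma^k$, and its anti-polynomials stay on the same sheet. So the drawings $\psi_k=\Lambda^k\psi$ satisfy $x(\psi_k)=x_*$ and $p_{\psi_k}=p$. Lemma~\ref{lem:identify} gives $T(p)=T$. \qed

\section{The Class $S_d^*$}\label{sec:S}

In this section we prove Theorem~\ref{thmB}. The class $S_2^*$ has one element, which corresponds to the empty tree, so let $d\geq3$. From now on $m=(d+1)/2$.

For $f\in S_d^*$, the polynomial $P=f'$ is monic of degree $d-1$, satisfies $P(0)=1$, and has no zeros in $\D$. As in Subsection~\ref{ss:sigma}, its zeros can be written uniquely as $e^{i\tau_j}$ with $\tau_1<\dots<\tau_{d-1}<\tau_1+2\pi$ and $\sum\tau_j=(d-1)\pi$. The velocity of $t\mapsto f(e^{it})$ is
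\begin{equation}\label{eq:velS}
V(t)=ie^{it}P(e^{it})=ie^{imt}\rho(t),\qquad\rho(t)=\prod_j2\sin\frac{\tau_j-t}{2}.
\end{equation}
Principles~\ref{pr:half} and~\ref{pr:wind} therefore apply to the complex conjugate curve.

\begin{prop}\label{prop:tilesS}
For $f\in S_d^*$, the curve $f(\T)$ has at most $d-2$ double points. If it has $d-2$, then one region is a single arc of length $3\pi/m$ without cusps, and its image bounds the unbounded tile. Every other region has length $\pi/m$ and consists of three arcs, and its image is the clockwise boundary of a bounded tile.
\end{prop}

\begin{proof}
As in Proposition~\ref{prop:tiles}, the regions of any finite family of double points have lengths $n\pi/m$, where the $n$ are positive integers, now with sum $d+1$. So the number $N-1$ of all double points is finite, and their $N$ regions map to Jordan curves. The domain $f(\D)$ lies to the left of each curve. Since $f|_\T$ winds once about $0$, exactly one of the curves encloses $f(\D)$. It runs counter-clockwise and bounds the unbounded tile, while the others run clockwise and bound the other tiles.

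Suppose that the outer curve consists of $k\geq1$ arcs. Its $k$ corners have interior angle $2\pi$, so the theorem of turning tangents gives $n\pi-k\pi=2\pi$, and $n\geq3$. Hence $d+1\geq3+(N-1)$. In case of equality, the outer region has $n=3$ and $k=1$, and all other regions have $n=1$. These $d-2$ regions contain $3(d-2)$ arcs in all, and each has at least three by Principle~\ref{pr:half}.
\end{proof}

When there are $d-2$ double points, the tree dual to the chords thus has $d-2$ trivalent vertices, $d-1$ legs, and a \emph{root edge} leading to the outer region. This is a rooted binary tree, in which the legs mark the absent children. It is the mirror image of $\mathcal T(f)$, because the bounded tiles are traversed clockwise. Conjugation by $e^{2\pi i/(d-1)}$ shifts the numbering of the cusps by one. So each $\Z_{d-1}$-orbit contains exactly one $f$ for which $\tau_1$ is the first cusp after the outer arc.

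\begin{proof}[Proof of Theorem~\ref{thmB}]
We must show that each rooted binary tree with $d-2$ vertices is the dual tree of exactly one such $f$. Add the legs and the root edge, and let $A$ be the product of the $d-2$ triangles of angles. For $\alpha\in A$, lay out the intervals as in Subsection~\ref{ss:closing}, starting the walk at the root edge, and append an interval of length $3\pi/m$. The total length is $2\pi$. Translate so that $\sum\tau_j=(d-1)\pi$. Put $P(z)=\prod_j(z-e^{i\tau_j})$, define $V$ by \eqref{eq:velS}, and define $F:A\to\C^{d-2}$ by $F_v=\int_{J_v}V\,dt$.

Formula \eqref{eq:branch} holds for the inner edges and for the root edge, and \eqref{eq:nu} holds for the direction of $\overline V$. So the proof of Proposition~\ref{prop:degree} applies to $\overline F$: there are no zeros on $\partial A$, and the degree is $\pm1$.

Let $\alpha$ be an interior point, and let $h$ be a polynomial such that
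\[
\frac{d}{dt}h(e^{it})\in ie^{imt}\R\ \text{ for all }t,\qquad h(e^{it_e})-h(e^{is_e})\in ie^{ims_e}\R\ \text{ for all }e.
\]
Principle~\ref{pr:wind}, applied to the conjugate curve with $N=d-1$, gives $\wind(h|_\T,w)\leq m-N/2=1$. By the argument principle, $h$ is constant or univalent in $\D$. We use this twice.

If $F(\alpha)=0$, it applies to $f(z)=\int_0^zP$ by \eqref{eq:branch}. So $f\in S_d^*$, and $f$ has the $d-2$ prescribed double points. Conversely, by Proposition~\ref{prop:tilesS}, each $f$ of the required kind arises in this way from exactly one interior zero, given by the lengths of its arcs.

If $\dot F=0$ for a tangent vector $\dot\alpha$, it applies to $h(z)=\int_0^z\dot P$, because differentiating \eqref{eq:branch} again gives \eqref{eq:var}. As $h'(0)=\dot P(0)=0$, the polynomial $h$ is not univalent, so it is constant. Then $\dot\alpha=0$, exactly as in Proposition~\ref{prop:jac}.

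The Jacobian of $F$ therefore has constant sign in the interior of $A$, and $F$ has exactly one zero.
\end{proof}

\begin{thebibliography}{LMMN}

\bibitem[Ba]{Ba} D.~L. Barrow, \emph{On multiple node Gaussian quadrature formulae}, Math. Comp. \textbf{32} (1978), 431--439.

\bibitem[BEKP]{BEKP} X. Buff, A. Epstein, S. Koch, and K. Pilgrim, \emph{On Thurston's pullback map}, arXiv:1105.1763.

\bibitem[DH1]{DH1} A. Douady and J.~H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. d'Orsay, 1984--85.

\bibitem[DH2]{DH2} A. Douady and J.~H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem[EH]{EH} C.~J. Earle and R.~S. Hamilton, \emph{A fixed point theorem for holomorphic mappings}, Proc. Sympos. Pure Math. \textbf{16} (1970), 61--65.

\bibitem[Ge]{Ge} L. Geyer, \emph{Sharp bounds for the valence of certain harmonic polynomials}, Proc. Amer. Math. Soc. \textbf{136} (2008), 549--555.

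\bibitem[GH]{GH} L. Geyer and M. Hlushchanka, \emph{Classification of critically fixed anti-Thurston maps}, arXiv:2006.10788.

\bibitem[KS]{KS} D. Khavinson and G. \'Swi\k{a}tek, \emph{On the number of zeros of certain harmonic polynomials}, Proc. Amer. Math. Soc. \textbf{131} (2003), 409--414.

\bibitem[KPS]{KPS} S. Koch, K.~M. Pilgrim, and N. Selinger, \emph{Pullback invariants of Thurston maps}, arXiv:1212.4568.

\bibitem[LMM]{LMM} K. Lazebnik, N.~G. Makarov, and S. Mukherjee, \emph{Univalent polynomials and Hubbard trees}, Trans. Amer. Math. Soc. \textbf{374} (2021), 4839--4893; arXiv:1908.05813.

\bibitem[LM]{LM} S.-Y. Lee and N.~G. Makarov, \emph{Sharpness of connectivity bounds for quadrature domains}, arXiv:1411.3415.

\bibitem[LLM]{LLM} R. Lodge, Y. Luo, and S. Mukherjee, \emph{Circle packings, kissing reflection groups and critically fixed anti-rational maps}, Forum Math. Sigma \textbf{10} (2022), e3.

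\bibitem[LMMN]{LMMN} M. Lyubich, S. Merenkov, S. Mukherjee, and D. Ntalampekos, \emph{David extension of circle homeomorphisms, welding, mating, and removability}, arXiv:2010.11256.

\bibitem[MM]{MM} Y. Martinez-Maure, \emph{Indice d'un h\'erisson: \'etude et applications}, Publ. Mat. \textbf{44} (2000), 237--255.

\bibitem[Mi]{Mi} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem[Po]{Po} A. Poirier, \emph{Hubbard forests}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 303--317.

\bibitem[Ri]{Ri} I. Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. (2) \textbf{139} (1994), 553--580.

\bibitem[Sm]{Sm} Z. Smith, \emph{Curve attractors for marked rational maps}, arXiv:2401.16636.

\bibitem[Su]{Su} T.~J. Suffridge, \emph{Extreme points in a class of polynomials having univalent sequential limits}, Trans. Amer. Math. Soc. \textbf{163} (1972), 225--237.

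\end{thebibliography}

\end{document}
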